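# A short proof of the Kashiwara–Oh theorem on Langlands dual quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara and Oh matched the simple modules of the categories $\mathscr C_{\mathcal Q}$ of types $B_n^{(1)}$ and $C_n^{(1)}$ with those of quiver Hecke algebras of types $A_{2n-1}$ and $D_{n+1}$. They deduced isomorphisms between Grothendieck rings for Langlands dual quantum affine algebras. We reprove their theorem without denominator formulas, Dorey's rule, minimal pairs or distance polynomials. The main step is a short lemma on duals in a rigid category. The same argument covers the simply-laced and twisted sides of the duality.

## 1. The theorem

Let $\mathsf g$ be of type $A_{2n-1}$ ($n\ge2$) or $D_{n+1}$ ($n\ge3$). Denote its simple roots by $\alpha_i$ ($i\in I$), and normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Fix a reduced word $(i_1,\dots,i_N)$ of the longest element $w_0$ and a quantum affine algebra $U$, in one of the following settings.

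| class of the word | $U$ for $\mathsf g=A_{2n-1}$ | $U$ for $\mathsf g=D_{n+1}$ | category $\mathscr C$ |
|---|---|---|---|
| a twisted adapted class $[\mathcal Q]$ | $B_n^{(1)}$ | $C_n^{(1)}$ | $\mathscr C_{\mathcal Q}$ |
| adapted to a Dynkin quiver $Q$ | $A_{2n-1}^{(t)}$ | $D_{n+1}^{(t)}$ | $\mathcal C_Q^{(t)}$, $t=1,2$ |

In each setting, [KO] attaches a fundamental $U$-module $V(\beta)$ to each positive root $\beta$ of $\mathsf g$; we recall this in §3. The category $\mathscr C$ is generated by these modules under tensor products, subquotients and extensions.

Let $\operatorname{Rep}R$ be the category of finite-dimensional graded modules over the symmetric quiver Hecke algebra of $\mathsf g$. Let $S(\beta)$ be the cuspidal modules of the chosen word. We ignore grading shifts.

**Theorem.** *In each setting the following hold.*

1. *The modules $V(\alpha_i)$ form a Schur–Weyl datum of type $\mathsf g$. They define an exact monoidal functor $F:\operatorname{Rep}R\to\mathscr C$.*
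2. *$F$ induces a bijection between the isomorphism classes of simple objects.*
3. *$F(S(\beta))\cong V(\beta)$ for every positive root $\beta$.*
4. *$F$ induces a ring isomorphism $U_{\mathbb A}^-(\mathsf g)^\vee|_{q=1}\cong[\mathscr C]$. It sends the upper global basis to the classes of simple modules, and the dual PBW basis to the classes of ordered tensor products of the $V(\beta)$.*

*Consequently, for all $Q$, $Q'$ and $[\mathcal Q]$ of type $\mathsf g$, there are ring isomorphisms*
$$[\mathcal C_Q^{(1)}]\cong[\mathscr C_{\mathcal Q}]\cong[\mathcal C_{Q'}^{(2)}]$$
*which match the simple modules bijectively and match the modules $V(\alpha_i)$.*

### Earlier proofs

The theorem for $\mathscr C_{\mathcal Q}$, together with the last assertion, is the main result of Kashiwara and Oh [KO, §6]. They quote the case $t=1$ from [HL, KKK2] and the case $t=2$ from [KKKO2]. Their proof rests on:

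- the denominator formulas for $B_n^{(1)}$ and $C_n^{(1)}$ [AK, Oh];
- Dorey's rule in these types [CP];
- Oh and Suh's type-by-type determination of minimal pairs and distance polynomials, and its comparison with the two preceding items [OSu];
- the exact sequences of quiver Hecke modules attached to minimal pairs.

Oh and Scrimshaw extended this method to the exceptional types [OSc], and Fujita and Oh unified the combinatorics [FO].

Kashiwara, Kim, Oh and Park proved that the functor of any *strong duality datum* preserves simplicity [KKOP3, Theorem 4.10]. To apply this here, one must still show that the $V(\alpha_i)$ form such a datum and generate $\mathscr C$. For that, their work relies on the earlier results.

Naoi built on the theorem to show that $F$ is an equivalence once gradings are forgotten [Nao]. The equivalence is only a conjecture in [KO] and is not reproved here. Recent work still uses [KO] as an input, for example [FQ]. I know of no earlier proof in types $B$ and $C$ that avoids the case-by-case computations.

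### What is new

The proof below uses none of the four items above. It also uses neither the theory of strong duality data nor the known cases $t=1,2$.

The main new step is Lemma 3: if a simple module in $\mathscr C$ does not commute with the dual of another, then the two can be built using factors of the same nonzero degree. Combined with a formula for the root pairing, this gives both the Cartan matrix of the $V(\alpha_i)$ and the fact that they generate $\mathscr C$. The rest is counting.

The external inputs are the general results listed in §2. Compared with [KO], the additional ones are basic facts on $q$-characters and the additivity statement (F5). The only type-dependent step is Lemma 1, which unwinds the definition of $V(\beta)$.

## 2. Standard results

We use the conventions of [KO]. The base field $\mathbf k$ is the algebraic closure of $\mathbb C(q)$. Except for affinizations, $U$-modules are finite-dimensional and integrable.

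Write $DM=M^*$ for the dual with evaluation map $DM\otimes M\to\mathbf 1$. The functor $D$ is an exact anti-equivalence that reverses tensor products, and
$$
\begin{aligned}
\operatorname{Hom}(DM\otimes X,Z)&\cong\operatorname{Hom}(X,M\otimes Z),\\
\operatorname{Hom}(X\otimes M,Z)&\cong\operatorname{Hom}(X,Z\otimes DM).
\end{aligned}\tag{1}
$$
A tensor product of simple modules has a one-dimensional highest weight space. We call the product *cyclic* if this space generates it. A simple module $M$ is *real* if $M\otimes M$ is simple.

For untwisted $U$, let $d_j\in\{1,2\}$ be the minimal symmetrizers of its finite Cartan matrix. Put $q_s=q^{1/2}$ in types $B,C$, and $q_s=q$ otherwise. Let $L(m)$ be the simple module with highest monomial $m$ in the Frenkel–Reshetikhin variables [FR].

We index the variables by integers $p$ so that $L(Y_{j,p})=V(\varpi_j)_{o(j)q_s^p}$. Here $o(j)=\pm1$ alternates along the Dynkin diagram; see [FO, Remark 5.3]. Write $\sim$ for adjacency. The Frenkel–Reshetikhin simple roots are
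$$
A_{j,p}=Y_{j,p+d_j}Y_{j,p-d_j}
\prod_{\substack{j'\sim j\\ d_{j'}\ge d_j}}Y_{j',p}^{-1}
\prod_{\substack{j'\sim j\\ d_{j'}<d_j}}\bigl(Y_{j',p+1}Y_{j',p-1}\bigr)^{-1}.
$$

**(F1) Duals and cyclicity** [AK, Ch, Kas]. We have $DL(Y_{j,p})\cong L(Y_{j^*,p-\ell})$. In simply-laced type, $\ell$ is the Coxeter number and $\alpha_{j^*}=-w_0\alpha_j$. In types $B_n$ and $C_n$, we have $j^*=j$, and $\ell=4n-2$ and $2n+2$ respectively. The product $L(Y_{j_1,p_1})\otimes\dots\otimes L(Y_{j_s,p_s})$ is cyclic if $p_1\ge\dots\ge p_s$.

**(F2) $q$-characters.** The $q$-character $\chi_q$ is an injective homomorphism from the Grothendieck ring to a commutative Laurent polynomial ring [FR].

- In the $q$-character of a fundamental module, each non-highest monomial arises from another monomial $m$ of that character by multiplication by one or more factors $A_{j,p+d_j}^{-1}$, each with $Y_{j,p}$ occurring in $m$. This is the Frenkel–Mukhin algorithm [FM, §5].
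- Put $Y=Y_{j,p+d_j}$ and $Y'=Y_{j,p-d_j}$. The highest monomial of $\chi_q(L(Y)\otimes L(Y'))-\chi_q(L(YY'))$ is $YY'A_{j,p}^{-1}$. This is part of the first relation of the $T$-system [Nak, H1].

**(F3) Folding** [H2, Theorem 4.15]. Hernandez's folding homomorphism $\pi$ sends the variables $Y_{j,p}$ of $A^{(1)}_{2n-1}$ or $D^{(1)}_{n+1}$ to distinct variables of the corresponding twisted algebra. It satisfies $\pi\chi_q(L(m))=\chi_q(L(\pi m))$ for Kirillov–Reshetikhin modules. These include the modules in (F2), so (F2) holds for the folded variables. So does (F1), since [AK, Kas] cover the twisted types.

For simple modules $M,M'$, let $d_{M,M'}(z)$ be the denominator of the normalized $R$-matrix. Let $\mathfrak d(M,M')\ge0$ be the order of vanishing of $d_{M,M'}(z)\,d_{M',M}(z^{-1})$ at $z=1$. Then $\mathfrak d(M,M')=\mathfrak d(M',M)=\mathfrak d(DM,DM')$.

**(F4) Real modules** [KKKO1; KKOP1, §§2–3]. Suppose that $M$ or $M'$ is real. Then $M\otimes M'$ is simple if and only if $\mathfrak d(M,M')=0$. Every nonzero map $M\otimes M'\to M'\otimes M$ is a multiple of the renormalized $R$-matrix and has simple image.

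**(F5) Additivity** [KKOP1, §3, in particular Proposition 3.22]. For arbitrary simple modules, the sum
$$\langle M,M'\rangle=\sum_{r\in\mathbb Z}(-1)^{r+1}\,\mathfrak d(M,D^rM')$$
is finite and symmetric. It is $-\Lambda^\infty(M,M')$ in their notation. If $X$ is a composition factor of a product $M_1\otimes\dots\otimes M_s$ of simple modules, then $\langle X,M'\rangle=\sum_a\langle M_a,M'\rangle$.

**(F6) Quiver Hecke algebras.** Let $\beta_1,\dots,\beta_N$ be the positive roots in the order given by the word.

- The modules $S(\beta_1)^{\circ m_1}\circ\dots\circ S(\beta_N)^{\circ m_N}$ have simple heads. These heads list the simple $R$-modules without repetition [Kat, Mc].
- We have $[\operatorname{Rep}R]\cong U_{\mathbb A}^-(\mathsf g)^\vee$, where $\mathbb A=\mathbb Z[q^{\pm1}]$. The products above give the dual PBW basis, and the simple modules give the upper global basis [KL, Ro, VV, Kat, Mc].
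- A simple $R(\gamma)$-module with $\gamma\neq0$ is the head of some $S'\circ S(\alpha_i)$ with $S'$ simple [KL]. This head is the image of a map $S'\circ S(\alpha_i)\to S(\alpha_i)\circ S'$ [KKKO1].

**(F7) The functor** [KKK1]. Let $L_i$ ($i\in I$) be fundamental modules with $\mathfrak d(L_i,L_j)=-(\alpha_i,\alpha_j)$ for $i\ne j$. This is what we mean by a Schur–Weyl datum of type $\mathsf g$. Its Schur–Weyl functor $F$ is exact and monoidal, and $F(S(\alpha_i))\cong L_i$.

## 3. The root grading

Extend the word to all $k\in\mathbb Z$ by $i_{k+N}=i_k^*$. Let $k^+$ be the least index greater than $k$ with $i_{k^+}=i_k$.

Let $V_k=L(Y_k)$, $k\in\mathbb Z$, be distinct fundamental modules of an untwisted algebra, with $Y_k=Y_{j_k,p_k}$. Put
$$A_k=Y_kY_{k^+}\prod_{k<l<k^+,\ i_l\sim i_k}Y_l^{-1}.$$
Call the sequence *adapted* if
$$V_{k+N}\cong DV_k\qquad\text{and}\qquad A_k=A_{j_k,\,p_k-d_{j_k}}\qquad\text{for all }k.\tag{2}$$
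For a twisted algebra, an adapted sequence means the image under $\pi$ of an adapted sequence of simply-laced type. We omit $\pi$ from the notation.

**Lemma 1.** *In each setting of §1, the modules $V_k=V(\beta_k)$, $1\le k\le N$, extend to an adapted sequence.*

*Proof.* **Types $B$ and $C$.** Let $\sigma$ be the diagram involution of $\mathsf g$, with orbit representatives $1,\dots,n$. For $k=bn+j$ with $1\le j\le n$, set
$$i_k=\sigma^b(j),\qquad j_k=j,\qquad p_k=-2b-\sum_{a=1}^{j-1}\min(d_a,d_{a+1}).$$
The twisted adapted words are those obtained from this word $(i_1,\dots,i_N)$ by commutations, by rotations $(i_1,\dots,i_N)\mapsto(i_2,\dots,i_N,i_1^*)$, and by inverse rotations [KO, §2].

We first check (2) for this word. Since $N=n\ell/2$ and $\sigma^{\ell/2}=*$, we have $i_{k+N}=i_k^*$ and $p_{k+N}=p_k-\ell$. This gives the first condition.

Next, $k^+=k+d_jn$ and $p_{k^+}=p_k-2d_j$. Each neighbour $j'$ of $j$ contributes to the product defining $A_k$ as follows:

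- if $d_{j'}\ge d_j$, one index $l$, with $p_l=p_k-d_j$;
- if $d_{j'}<d_j$, two indices with the same letter, with $p_l=p_k-1$ and $p_l=p_k-3$.

This gives the second condition.

The combinatorial Auslander–Reiten quiver has an arrow $l\to k$ when $k<l$, $i_k\sim i_l$, and neither letter occurs in between. The list above shows that $p_k-p_l=\min(d_{j_k},d_{j_l})$ along every arrow. This rule determines the folded coordinates of [KO], up to an irrelevant common shift.

The spectral parameter assigned there to $(j,p)$ is $(-1)^jq_s^p$ in type $B$ and $(-q_s)^p$ in type $C$. Both have the form $o(j)q_s^p$, since $p-j$ has constant parity in type $C$. Hence $V(\beta_k)=V_k$.

A rotation shifts the indices of the infinite sequence. A commutation exchanges two consecutive commuting letters in each period. If we carry the modules along with the letters, both operations preserve (2) and the arrow rule. This covers every twisted adapted word.

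**The case $t=1$.** Let $\xi$ be the height function. The Auslander–Reiten quiver is the part $\xi_{i^*}-\ell<p\le\xi_i$ of the repetition quiver [Ga, §6.5], and the word reads it against the arrows. The vertex $(i,p)$ carries the module $V(\varpi_i)_{(-q)^p}=L(Y_{i,p})$.

The translates of this part under $(i,p)\mapsto(i^*,p-\ell)$ tile the repetition quiver. So the extended word reads the whole repetition quiver against the arrows. Between $(i,p)$ and $(i,p-2)$, the letters adjacent to $i$ come exactly from the vertices $(j,p-1)$ with $j\sim i$. This gives (2).

**The case $t=2$.** The modules $V(\beta)$ are defined by folding those for $t=1$; see [KKKO2, §3]. ∎

From now on we use only that the sequence is adapted.

Define Weyl group elements by $x_0=1$ and $x_k=x_{k-1}s_{i_k}$, and put $\beta_k=x_{k-1}\alpha_{i_k}$ for all $k\in\mathbb Z$. This extends the list of positive roots, and $\beta_{N+1}=-\beta_1$.

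Fix $k$ and put $i=i_k$. We have $x_k\alpha_i=-\beta_k$. For $k<l<k^+$, the difference $x_l\alpha_i-x_{l-1}\alpha_i$ is $\beta_l$ if $i_l\sim i$, and $0$ otherwise. Summing over $l$ gives
$$\beta_k+\beta_{k^+}=\sum_{k<l<k^+,\ i_l\sim i_k}\beta_l .$$
Thus the homomorphism $\deg$ defined on Laurent monomials by $\deg Y_k=\beta_k$ satisfies $\deg A_k=0$.

For a dominant monomial $m=\prod Y_k^{m_k}$, put $\deg L(m)=\deg m$. Let $V(m)$ be the tensor product of the $V_k^{\otimes m_k}$ in increasing order of $k$. The next lemma is a standard kind of $q$-character argument; compare [FM, HL, FO].

**Lemma 2.** *Let $m$ be a dominant monomial supported in an interval $[a,b]$.*

1. *Every composition factor of $V(m)$ is $L(m')$ with $m'$ supported in $[a,b]$ and $\deg m'=\deg m$.*
2. *Each $V_k$ is real, and $V(m)$ is cyclic.*

*Proof.* Let $\prec$ be the transitive closure of the relation "$k<l$, and $i_k,i_l$ are equal or adjacent". For such a generating pair, let $u$ be the last occurrence of $i_k$ before $l$. Then $Y_l$ occurs in $A_u$, so $p_l<p_u\le p_k$ by (2). Hence $k\prec l$ implies both $k<l$ and $p_k>p_l$.

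Suppose that $m$ is supported in a $\prec$-convex set $\Sigma$. Let $L(m')$ be a composition factor of $V(m)$. By (F2) and (2),
$$m'=m\prod_{k\in K}A_k^{-n_k}$$
for a finite set $K$ and integers $n_k>0$. In particular $\deg m'=\deg m$.

The monomial $A_k^{-1}$ has negative exponents at $k$ and $k^+$. It has positive exponents only at indices $l$ with $k\prec l\prec k^+$. Given $k\in K$, choose $u\preceq k$ minimal in $K$. Choose also $v\succeq k^+$ maximal in $\{l^+:l\in K\}$.

Then $Y_u$ and $Y_v$ have negative exponents in $m'/m$. Since $m'$ is dominant, $u,v\in\Sigma$. By convexity, $A_k$ is supported in $\Sigma$. Taking $\Sigma=[a,b]$ proves part 1.

Now take $\Sigma=\{k,l\}$, with $k,l$ equal or incomparable. No $A_u$ is supported in $\Sigma$, so $V_k\otimes V_l$ is simple. Thus $V_k$ is real, and incomparable factors commute.

If $k<l$ but $p_k<p_l$, then $k$ and $l$ are incomparable. We can therefore sort the factors of $V(m)$ by decreasing $p$ without changing its isomorphism class. By (F1), $V(m)$ is cyclic. ∎

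Let $\mathscr C[a,b]$ consist of the modules whose composition factors have highest monomials supported in $[a,b]$. We allow infinite endpoints. Lemma 2 has the following consequences.

- The category $\mathscr C[a,b]$ is closed under tensor products and is generated by the $V_k$ with $a\le k\le b$. Hence $\mathscr C=\mathscr C[1,N]$ and $D\mathscr C[a,b]=\mathscr C[a+N,b+N]$.
- Every composition factor of $L(m)\otimes L(m')$ has degree $\deg m+\deg m'$.
- If the support of $m$ lies before that of $m'$, then $L(m)\otimes L(m')$ is a quotient of $V(mm')$. It is therefore cyclic, with head $L(mm')$.

Degrees in $\mathscr C$ are nonnegative sums of simple roots. The only simple object of $\mathscr C$ of degree $0$ is $\mathbf 1$, and the only one of degree $\alpha_i$ is $L_i:=V(\alpha_i)$.

## 4. Three consequences of duality

In the analogy of Hernandez and Leclerc [HL], $\mathscr C$ is the heart of a $t$-structure and $D$ is a shift. The next lemma imitates the factorization of a morphism in the heart through its image.

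**Lemma 3.** *Let $M,M'\in\mathscr C$ be simple, and let $r\ge1$. Suppose that $M\otimes D^rM'$ is not simple. Then $r=1$, and there are simple modules $E,E',G,G'\in\mathscr C$ with*
$$E\otimes G\twoheadrightarrow M,\qquad M'\hookrightarrow E'\otimes G',\qquad \deg G=\deg G'\ne0 .$$

*Proof.* Let $X$ be a simple submodule of $M\otimes D^rM'$. Write its highest monomial as $m_1m_2$, with $m_1$ supported in $[1,N]$ and $m_2$ in $[N+1,(r+1)N]$. Put
$$E=L(m_1)\in\mathscr C,\qquad E'=D^{-1}L(m_2)\in\mathscr C[1,rN].$$
We obtain a nonzero map
$$E\otimes DE'\twoheadrightarrow X\hookrightarrow M\otimes D^rM'.$$
By the two adjunctions (1), it corresponds to a nonzero map
$$DE'\otimes D^{r-1}M'\longrightarrow D^{-1}E\otimes M.\tag{3}$$
The source of (3) lies in $\mathscr C[1,\infty]$, and the target lies in $\mathscr C[-\infty,N]$. So the image lies in $\mathscr C$.

Choose a simple submodule $G$ and a simple quotient $G'$ of this image. Both are composition factors of the target, so they have the same degree. Applying (1) to
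$$G\hookrightarrow D^{-1}E\otimes M\qquad\text{and}\qquad DE'\otimes D^{r-1}M'\twoheadrightarrow G'$$
gives nonzero maps $E\otimes G\to M$ and $D^{r-1}M'\to E'\otimes G'$. By simplicity of $M$ and $M'$, the first is surjective and the second is injective.

Suppose that $\deg G=0$. Then $G\cong G'\cong\mathbf 1$, so $E\cong M$ and $DE'\cong D^rM'$. Hence $X$ contains the highest weight space of the cyclic module $M\otimes D^rM'$. This module then equals $X$, contrary to the hypothesis. So $\deg G\ne0$.

Finally, if $r\ge2$, the source of (3) lies in $\mathscr C[N+1,\infty]$, which forces $G\cong\mathbf 1$. Therefore $r=1$, and $E'\in\mathscr C$. ∎

The next fact is usually read off from the denominator formulas. We prove it directly.

**Lemma 4.** *For every $k$, $\mathfrak d(V_k,DV_k)=1$.*

*Proof.* Shifting the indices gives another adapted sequence, so we may take $k=1$. Put $V=V_1$ and $W=DV=V_{N+1}$.

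A composition factor $L(m)$ of $W\otimes V$ has degree $0$ and support in $[1,N+1]$. The root $\beta_1=-\beta_{N+1}$ is simple, and $\beta_2,\dots,\beta_N$ are the other positive roots. So $m$ is a power of $Y_1Y_{N+1}$. Comparing highest weights shows that every composition factor except the highest one is trivial.

Let $\mathcal O$ be the localization of $\mathbf k[z]$ at the ideal generated by $\varepsilon=z-1$. Let $\widetilde W=\mathcal O\otimes W$ be the affinization, on which $e_0,f_0$ are rescaled by $z,z^{-1}$.

Since $V\otimes W$ is cyclic, Nakayama's lemma shows that the highest weight vector generates $V\otimes\widetilde W$ over $\mathcal O\otimes U$. So the normalized $R$-matrix has no pole at $z=1$, and it gives an exact sequence
$$0\to V\otimes\widetilde W\to\widetilde W\otimes V\to C\to0$$
with $C$ finite-dimensional. The number $\mathfrak d(V,W)$ is the pole order of the inverse $R$-matrix. It is therefore the least $d$ with $\varepsilon^dC=0$.

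The module $C/\varepsilon C$ is the quotient of $W\otimes V$ by the submodule generated by the highest weight vector. It is nonzero, because it maps onto $\mathbf 1$ by evaluation. Its composition factors are trivial, and hence so are those of $C$. Thus $C\neq0$ has only the weight $0$, and $U$ acts on it through the counit.

By (1), the projection onto $C$ corresponds to an $\mathcal O\otimes U$-linear map
$$\phi:\widetilde W\to C\otimes W.$$
Let $w$ be the highest weight vector of $W$, of weight $\varpi_j$. Then $\phi(w)\in C\otimes w$.

The Drinfeld generator $h_{j,1}$ acts on $w\in W$, and so on $C\otimes w$, by a scalar $a\ne0$. It acts on $w\in\widetilde W$ by $az^e$, where $e\ge1$ is its loop degree. Hence $(z^e-1)\phi(w)=0$. As $(z^e-1)/\varepsilon$ is a unit, $\varepsilon\phi(w)=0$.

The vector $w$ generates $\widetilde W$, so $\varepsilon\phi=0$. By adjunction, $\varepsilon$ kills the projection onto $C$. Thus $\varepsilon C=0$. ∎

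The identification of $-\Lambda^\infty$ with the root pairing is known. It was proved case by case in [KKOP2], and through the inverse quantum Cartan matrix in [FO]. Here it follows from the two preceding lemmas.

**Lemma 5.** *If $M,M'\in\mathscr C$ are simple and one of them is real, then*
$$(\deg M,\deg M')=\mathfrak d(M,DM')+\mathfrak d(M',DM)-\mathfrak d(M,M').\tag{4}$$

*Proof.* By Lemma 3 and (F4), the terms with $|r|\ge2$ in (F5) vanish. So the right side of (4) is $\langle M,M'\rangle$.

Let $\mathcal Y$ be the free abelian group on the $Y_k$. Give it the symmetric bilinear form $\langle Y_k,Y_l\rangle=\langle V_k,V_l\rangle$. By (F5), $\langle L(m),L(m')\rangle=\langle m,m'\rangle$.

By (F2), $L(Y_kY_{k^+}A_k^{-1})$ is a composition factor of $V_k\otimes V_{k^+}$. Applying (F5) again gives $\langle A_k,\cdot\rangle=0$. Thus the form descends to the quotient $\overline{\mathcal Y}$ of $\mathcal Y$ by all the $A_k$.

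The relation $A_k=1$ expresses $Y_{k^+}$ through earlier variables, and $Y_k$ through later ones. So $\overline{\mathcal Y}$ is generated by $|I|$ elements: the $Y_k$ for which $k$ is the first positive occurrence of its letter. The map $\deg$ from $\overline{\mathcal Y}$ onto the root lattice, which is free of rank $|I|$, is therefore an isomorphism.

We may thus regard $\langle\ ,\ \rangle$ as a form on the root lattice. By Lemma 4 and the reality of $V_k$,
$$\langle\beta_k,\beta_k\rangle=1+1-0=2\qquad(1\le k\le N).$$
So the symmetric form $B=\langle\ ,\ \rangle-(\ ,\ )$ satisfies $B(\beta,\beta)=0$ for every positive root $\beta$.

For $i\neq j$, let $\beta$ be the sum of the simple roots along the path from $i$ to $j$. By induction on the length of this path, $0=B(\beta,\beta)=2B(\alpha_i,\alpha_j)$. Hence $B=0$. ∎

## 5. Proof of the theorem

If one of the modules $M,M'$ in Lemma 3 is $L_i$, then additivity of degrees forces $\deg G=\deg G'=\alpha_i$. So $G\cong G'\cong L_i$. With (F4), this gives:

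> **(∗)** Let $M\in\mathscr C$ be simple, with $\mathfrak d(M,DL_i)+\mathfrak d(L_i,DM)>0$. Then $M$ is a composition factor of $M_1\otimes L_i$ for some simple $M_1\in\mathscr C$.

**Step 1: the functor.** Let $j\ne i$. The conclusion of (∗) fails for $M=L_j$, because $\alpha_j-\alpha_i$ is not a degree in $\mathscr C$. So (4) gives
$$\mathfrak d(L_i,L_j)=-(\alpha_i,\alpha_j).$$
By (F7), we obtain the exact monoidal functor $F$. Every simple $R$-module is a quotient of a convolution of modules $S(\alpha_i)$, so $F$ takes values in $\mathscr C$. This proves part 1.

**Step 2: the $L_i$ generate $\mathscr C$.** Let $M\in\mathscr C$ be simple of degree $\gamma\ne0$. Since $(\gamma,\gamma)>0$ and $\gamma$ is a sum of simple roots, some $i$ satisfies $(\gamma,\alpha_i)>0$. By (4), the hypothesis of (∗) holds for this $i$.

By induction on the height of $\gamma$, the module $M$ is a composition factor of some $L_{a_1}\otimes\dots\otimes L_{a_s}$ with $\alpha_{a_1}+\dots+\alpha_{a_s}=\gamma$. As $F$ is exact and monoidal, $M$ is a composition factor of $F(S)$ for some simple $R(\gamma)$-module $S$.

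**Step 3: $F$ sends a simple module to a simple module or to zero.** This is the usual $R$-matrix argument; compare [KKK1, KKKO2]. We use induction on the height, the case of height $0$ being trivial.

By (F6) and exactness, $F(S)$ is the image of a map
$$F(S')\otimes L_i\to L_i\otimes F(S'),$$
where $S'$ is simple of smaller height. By induction, $F(S')$ is simple or zero. By (F4), so is $F(S)$.

**Step 4: counting.** By Steps 2 and 3, each simple object of $\mathscr C$ of degree $\gamma$ is $F(S)$ for some simple $R(\gamma)$-module $S$. Both sets of simple modules are indexed by the finite set
$$P(\gamma)=\Bigl\{(m_k)\in\mathbb Z_{\ge0}^N:\ \sum_k m_k\beta_k=\gamma\Bigr\}.$$
For $\mathscr C$ the indexing is by highest monomials, and for $R$ it is by (F6). Since the two sets have the same size, $F$ kills no simple module and identifies no two. This proves part 2.

**Step 5: root vectors.** We show that $F(S(\beta))\cong V(\beta)$ by induction on the height of $\beta$.

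Let $(m_k)\in P(\beta)$ be any element other than the one-part partition. It involves only roots of smaller height, so
$$F\bigl(S(\beta_1)^{\circ m_1}\circ\dots\circ S(\beta_N)^{\circ m_N}\bigr)\cong V(m),\qquad m=\prod_k Y_k^{m_k}.$$
By part 2 and exactness, $F$ sends the head of this convolution to a simple quotient of the cyclic module $V(m)$. That quotient is $L(m)$.

Exactly one simple module of degree $\beta$ remains on each side, namely $S(\beta)$ and $V(\beta)$. By part 2, they correspond. This proves part 3.

Part 4 follows from parts 1–3 and (F6). Composing the resulting isomorphisms for $\mathcal C_Q^{(1)}$, $\mathscr C_{\mathcal Q}$ and $\mathcal C_{Q'}^{(2)}$ gives the last assertion. ∎
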